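\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}

\title{Hidden Queues in Stationary Matching:\\ A $15/22$-Approximation via Belief-Based Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well an efficient policy can approximate the optimal online policy in stationary bipartite matching. Suppliers and customers of many types arrive according to Poisson processes. Suppliers wait but abandon at type-dependent rates, customers must be served on arrival, and rewards depend on both types. The best known guarantee is $1-1/e+\delta$, where $1-1/e\approx0.632$ and $\delta>0$ is a very small constant. We give a polynomial-time policy with guarantee $15/22-\epsilon$, where $15/22\approx0.682$. The policy hides the queue lengths from its own pricing rule, and prices each type according to the Bayesian belief induced by past matches. This belief is always a product of Poisson distributions. As a result, the market decomposes into one linear program per supplier type, over the steady-state distributions of a birth--death queue, and the generating function of a threshold solution gives the prices. The method also yields a $(1-1/e-\epsilon)$-approximation when customers demand bundles subject to matroid constraints.
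\end{abstract}

\section{Introduction}

Matching platforms often hold supply that does not last. A supplier who is matched now is unavailable for a more valuable request later, while a supplier kept in reserve may leave. The optimal policy solves a dynamic program whose state records every queue, so its size is exponential in the number of types. How much of the optimal reward can a platform secure in polynomial time?

\citet{AS} secured a fraction $1-1/e$. \citet{AAPS} showed that this can be raised by a small universal constant $\delta>0$, and theirs remains the best guarantee \citep[Table~2]{YV}. The obstacle to a larger improvement is correlation. Queues that serve the same customers depend on each other, and their joint steady-state distribution is hard to describe. In this paper, we get around this obstacle by controlling what the policy learns about the queues.

\subsection{Motivating Examples}

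In deceased-donor organ allocation, candidates wait and may leave the list, while an organ must be placed promptly. In ride-hailing, idle drivers wait and may log off, while a request must be answered at once. In both settings, the waiting types can differ greatly in how often they leave unmatched. A type that is nearly always matched can make up for a missed opportunity by waiting for the next one. A type that usually abandons cannot. Our policy exploits this difference.

\subsection{Overview of Our Work}

Our approach has parallels with the study of information design for congested services by \citet{AIM}. There, decisions rest on a Bayesian belief about an unobservable queue. The designer optimizes over steady-state distributions that satisfy detailed-balance inequalities, and threshold solutions are optimal. Our problem has no strategic users, but our prices also rest on a belief, and we borrow the inequalities and threshold solutions to truncate the series that defines them.

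First, we introduce \emph{belief-based} policies, whose prices depend on the outcomes of past matches and not on the queue lengths. We show that, given these outcomes, the queues are exactly independent and Poisson (Lemma~\ref{lem:poisson}). Second, we associate with each supplier type a linear program over the steady-state distributions of a single queue. Each feasible distribution yields a price function, and its detailed-balance inequalities certify the reward that this function earns (Lemma~\ref{lem:prices}). Together, these results bound the reward of the whole market by a sum of single-queue values (Theorem~\ref{thm:decomposition}).

The decomposition has one weight per supplier type. Equal weights recover the ratio $1-1/e$ (Proposition~\ref{prop:equal}). Shifting weight toward the types that abandon more often gives our main result, \emph{a polynomial-time $(15/22-\epsilon)$-approximation for arbitrary rates and rewards} (Theorem~\ref{thm:main}). Finally, we extend the method to customers with matroid constraints (Theorem~\ref{thm:matroid}).

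\subsection{Managerial Insights}

Our policy keeps one number per supplier type. That number rises steadily between customers and can fall when a customer arrives. Prices move in the opposite direction, so scarce types are saved for valuable requests. A platform can therefore earn more than $68\%$ of the optimum without forecasting the joint behavior of its queues. Hiding the queues cannot raise the optimal reward. Its benefit is that it leads to a simple policy with a provable guarantee.

\subsection{Related Work}

This paper draws on three lines of research.

\textit{Stationary Matching:} Closest to our result is \citet{AAPS}, whose linear programming relaxation we use unchanged. They round it by pivotal sampling and compare the queues with independent or weakly correlated Markov chains. We instead work with the exact conditional law of the queues. \citet{KSSW} obtain the ratio $0.656$ for a single supplier type through a birth--death analysis. \citet{AAS} give approximation schemes for a constant number of supplier types with a common abandonment rate, using linear programs over queue-length distributions. \citet{PW} introduce combinatorial demand. Against an omniscient benchmark, the best possible ratio is $1/2$, and it is attained by \citet{ANNS}, following \citet{ASi}. \citet{YV} show that approximating the optimal online value within some fixed relative error is NP-hard in our model.

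\textit{Information Design in Queues:} The linear program over steady-state distributions in \citet{AIM} builds on \citet{LI}. In those papers, a feasible distribution is implemented as the law of the actual queue. In ours, it describes an auxiliary queue and supplies the coefficients of a price function.

\textit{Poisson Methods in Matching and Queueing:} The principle that unexamined arrivals remain Poisson is familiar in queueing; see, e.g., \citet{STZ}. \citet{DFM} use Poisson--exponential duality and a posterior allocation policy for finite-horizon online stochastic matching. Prices that depend on remaining capacity go back at least to \citet{MSVV}. Our Lemma~\ref{lem:budget} is an instance of the converse Jensen inequality of \citet{HS}, and our matroid extension adapts the Poisson clock argument of \citet{CCPV}.

\section{Model}\label{sec:model}

There are finite sets $I$ of supplier types and $J$ of customer types. Type-$i$ suppliers arrive at rate $\lambda_i>0$, and each abandons after an exponential time of rate $\mu_i>0$ unless matched earlier. Type-$j$ customers arrive at rate $\gamma_j>0$. The arrival processes are Poisson, and all arrival processes and patience times are independent. An arriving customer is either matched to one waiting supplier or lost. A match of types $i$ and $j$ earns $r_{ij}\ge0$. The system starts empty. We write $\rho_i=\lambda_i/\mu_i$ and $\rho(S)=\sum_{i\in S}\rho_i$.

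An online policy may use the past and its own randomness. Its \emph{gain} is the limit inferior of its expected reward in $[0,T]$ divided by $T$. Let $\OPT$ be the supremum of the gain over online policies. Since event times are real numbers, we count arithmetic, exponentials, logarithms and uniform random draws as elementary operations.

Our benchmark $\LP$ is the maximum of $\sum_{i,j}r_{ij}x_{ij}$ over $x\ge0$ and $\alpha\in[0,1]^I$ subject to
\begin{align}
\sum_{j}x_{ij}&=\lambda_i(1-\alpha_i) &&\text{for all } i,\label{eq:flow}\\
x_{ij}&\le\gamma_j\rho_i\alpha_i &&\text{for all } i,j,\label{eq:online}\\
\sum_{i\in S}x_{ij}&\le\gamma_j\big(1-e^{-\rho(S)}\big) &&\text{for all } j \text{ and } S\subseteq I.\label{eq:sets}
\end{align}
Here, $x_{ij}$ is a match rate and $\alpha_i$ is the fraction of type-$i$ suppliers who abandon. The mean length of queue $i$ is then $\rho_i\alpha_i$. This bounds the probability that the queue is nonempty, which explains~\eqref{eq:online}. Constraint~\eqref{eq:sets} holds because, even with no matching, all queues in $S$ are empty with probability at least $e^{-\rho(S)}$.

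\begin{lemma}[\citealp{AAPS}, Section 2.1]\label{lem:lp}
We have $\LP\ge\OPT$, and the linear program can be solved in polynomial time.
\end{lemma}

Fix an optimal solution, and let
\[
y_{ij}=x_{ij}/\gamma_j,\qquad R_i=\sum_j r_{ij}x_{ij},
\]
so that $\LP=\sum_iR_i$. We discard the types with $R_i=0$. Constraints \eqref{eq:flow} and \eqref{eq:online} imply $\alpha_i>0$, and \eqref{eq:sets} implies $\sum_iy_{ij}\le1$.

We now define the policies that we study.

\begin{definition}[Belief-Based Policy]\label{def:policy}
Fix continuous, strictly decreasing price functions $P_i:[0,1]\to\mathbb R_+$. The policy keeps a vector $u\in[0,1]^I$, initially zero, which satisfies $\dot u_i=\mu_i(1-u_i)$ between customer arrivals. When a type-$j$ customer arrives, it takes three steps.
\begin{enumerate}
\item Give each waiting type-$i$ supplier a fresh label $\ell$, drawn independently and uniformly from $[0,u_i]$. Her \emph{surplus} is $r_{ij}-P_i(\ell)$.
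\item If some surplus is positive, match the supplier with the largest surplus, and let $\theta$ be that surplus. Otherwise, make no match and let $\theta=0$.
\item Replace each $u_i$ by $u_i^+$, the length of $\{\ell\in[0,u_i]:r_{ij}-P_i(\ell)\le\theta\}$.
\end{enumerate}
The \emph{signal} of this arrival is the type and label of the matched supplier, or the fact that no match was made.
\end{definition}

The vector $u$ is determined by the customer arrivals and the signals. It does not react to supplier arrivals or abandonments.

\section{Structural Characterization}\label{sec:structure}

In this section, we reduce the analysis of the market to that of single queues. The proofs are in Appendix~\ref{ap:structure}.

Our first result shows that $u$ encodes the Bayesian belief about the queues. Define
\[
V(u)=\sum_i\rho_i\int_0^{u_i}P_i(\ell)\,d\ell,
\qquad
v_{ij}(u,t)=\big|\{\ell\in[0,u_i]:r_{ij}-P_i(\ell)>t\}\big|,
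\]
where $|\cdot|$ denotes length.

\begin{lemma}[Poisson beliefs]\label{lem:poisson}
Consider the moment just before a type-$j$ customer is served by a belief-based policy. Condition on the customers' arrival times and types, and on all earlier signals.
\begin{enumerate}
\item The queue lengths are independent Poisson variables with means $\rho_iu_i$.
\item The expectation of the reward from this customer plus $V(u^+)-V(u)$ equals
\[
B_j(u)=\int_0^\infty\Big(1-\exp\Big(-\sum_i\rho_iv_{ij}(u,t)\Big)\Big)\,dt.
\]
\end{enumerate}
\end{lemma}

Informally, a customer searches the labels from the best surplus downward and stops at the first supplier. The searched region is then known to be empty, and nothing has been learned about the rest.

Next, we construct the prices. For $\alpha\in(0,1]$ and a weight $w>0$, consider an auxiliary single-server queue with arrival rate $1/w$ and service rate $1-\alpha$, in which everyone abandons at rate $\alpha$. If arrivals may be turned away, its steady-state distribution satisfies
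\begin{equation}\tag{\textsf{BALANCE}}\label{eq:balance}
w(1+n\alpha)\,\pi_{n+1}\le\pi_n\qquad\text{for all } n\ge0.
\end{equation}
We maximize $w(1-\pi_0)$ over the distributions that satisfy these inequalities. To describe the solution, let
\[
a_n=\prod_{l=0}^{n-1}\frac{1}{w(1+l\alpha)},\qquad Z=\sum_{n\ge0}a_n,\qquad c(\alpha,w)=w\Big(1-\frac1Z\Big).
\]
The \emph{threshold distribution} with threshold $K$ has $\pi_n$ proportional to $a_n$ for $n\le K$, and $\pi_n=0$ for $n>K$.

\begin{lemma}[Threshold structure]\label{lem:threshold}
Every distribution satisfying \eqref{eq:balance} has $w(1-\pi_0)\le c(\alpha,w)$. The threshold distribution with threshold $K$ satisfies \eqref{eq:balance} and has $w(1-\pi_0)\ge c(\alpha,w)-w/(K+1)$.
\end{lemma}

The next lemma turns a feasible distribution into a function of the belief. Define
\[
\psi_{\alpha,w}(v)=w\big(1-e^{-v/(\alpha w)}\big).
\]

\begin{lemma}[From distributions to prices]\label{lem:prices}
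Let $\pi$ be a finitely supported distribution satisfying \eqref{eq:balance}, and let $\phi(u)=w\sum_{n\ge1}\pi_n(1-u)^{n-1}$. Then, for all $u\in[0,1]$,
\begin{equation}\label{eq:G}
(1-u)\phi(u)+\int_0^u\psi_{\alpha,w}'(u-\ell)\big(1-(1-\alpha)\phi(\ell)\big)\,d\ell\ \ge\ w(1-\pi_0).
\end{equation}
\end{lemma}

The first term of \eqref{eq:G} will measure the growth of $V$ between customers, and the second will measure customer surplus. The inequality holds at every belief, so we never need the steady-state distribution of $u$.

It remains to divide each customer's surplus among the supplier types. This is the only place where the types interact.

\begin{definition}[Admissible Weights]
Weights $w_i\in(0,5/4]$ are \emph{admissible} if, for all $j\in J$ and $v\in[0,1]^I$,
\begin{equation}\tag{\textsf{SHARE}}\label{eq:share}
\sum_iy_{ij}\,\psi_{\alpha_i,w_i}(v_i)\le1-\exp\Big(-\sum_i\rho_iv_i\Big).
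\end{equation}
\end{definition}

Given weights and an integer $K\ge2$, let $\phi_i$ be the function of Lemma~\ref{lem:prices} for the threshold distribution with parameters $(\alpha_i,w_i,K)$. Let $\hat\phi_i$ be its piecewise linear interpolation at the multiples of $1/K^2$, which makes the prices easy to invert. We set
\begin{equation}\label{eq:price}
P_i(u)=\frac{R_i}{\lambda_i}\,\hat\phi_i(u).
\end{equation}
These prices are strictly decreasing because $\pi_2>0$.

\begin{theorem}[Decomposition into single queues]\label{thm:decomposition}
For admissible weights, the belief-based policy with prices \eqref{eq:price} has gain at least
\[
\sum_iR_i\Big(c(\alpha_i,w_i)-\frac5K\Big).
\]
Computing the prices, and serving each customer, takes time polynomial in $|I|$, $|J|$ and $K$.
\end{theorem}

\section{Policy Comparisons}\label{sec:comparison}

We now compare two choices of weights. The proofs are in Appendix~\ref{ap:comparison}.

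\subsection{Homogeneous Weights}

The simplest choice treats all supplier types alike.

\begin{proposition}[Equal weights]\label{prop:equal}
The weights $w_i=1$ are admissible, and
\[
c(\alpha,1)\ge\max\Big\{1-\frac1e,\ \frac1{1+\sqrt\alpha}\Big\}\qquad\text{for all }\alpha\in(0,1].
\]
\end{proposition}

Equal weights thus match the ratio of \citet{AS}, and they are nearly optimal when all $\alpha_i$ are small. They do not improve the worst case, because $c(1,1)=1-1/e$.

\subsection{Heterogeneous Weights}

To do better, we move weight from types with small $\alpha_i$ to types with large $\alpha_i$. Define
\[
W(\alpha)=\frac{15}{7}\cdot\frac{7+13\alpha}{22+13\alpha}.
\]
This function is concave, and it increases from $15/22$ to $60/49$ on $[0,1]$.

\begin{proposition}[Abandonment-based weights]\label{prop:unequal}
The following hold.
\begin{enumerate}
\item For all $\alpha\in(0,1]$, we have $c(\alpha,W(\alpha))\ge15/22$.
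\item The weights $w_i=W(\alpha_i)$ are admissible.
\end{enumerate}
\end{proposition}

To see why weights above one are affordable, consider the ratio $k_i=y_{ij}/\rho_i$, which is at most $\alpha_i$. Constraint~\eqref{eq:sets} prevents a customer from getting most of her service from types with $k_i$ near one. Hence the weights $W(k_i)$ average to at most one. A type with $k_i<\alpha_i$ receives more weight than $W(k_i)$. It also has more suppliers than this customer needs, and the proof shows that they pay for the difference.

\section{Approximating the Online Optimum}

Combining Lemma~\ref{lem:lp}, Theorem~\ref{thm:decomposition} with $K=\lceil5/\epsilon\rceil$, and Proposition~\ref{prop:unequal} gives our main result.

\begin{theorem}[Main result]\label{thm:main}
For every instance and every $\epsilon\in(0,1/2)$, the belief-based policy with weights $W(\alpha_i)$ and threshold $\lceil5/\epsilon\rceil$ has gain at least
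\[
\Big(\frac{15}{22}-\epsilon\Big)\LP\ \ge\ \Big(\frac{15}{22}-\epsilon\Big)\OPT.
\]
Its preprocessing time and its time per customer are polynomial in the input size and $1/\epsilon$.
\end{theorem}

The theorem places no restriction on the number of types, the rewards or the abandonment rates. The following rounded values illustrate how the weights even out the guarantee across types. They are not used in the proofs.
\begin{center}
\begin{tabular}{cccc}
\hline
$\alpha$ & $c(\alpha,1)$ & $W(\alpha)$ & $c(\alpha,W(\alpha))$\\
\hline
$1/4$ & $0.744$ & $0.870$ & $0.700$\\
$1/2$ & $0.687$ & $1.015$ & $0.691$\\
$1$ & $0.632$ & $1.224$ & $0.683$\\
\hline
\end{tabular}
\end{center}

\section{Extensions}\label{sec:extensions}

Following \citet{PW}, suppose that each customer type $j$ has a matroid on $I$, given by an independence oracle. A customer may be matched to one supplier of each type in an independent set, and rewards add. We replace \eqref{eq:sets} by the requirement that $(y_{ij})_{i\in I}$ lie in the matroid polytope. The resulting program bounds $\OPT$ from above and is solvable in polynomial time \citep[Section~2.3]{PW}.

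The policy draws labels once per customer. It then repeats steps 2 and 3 of Definition~\ref{def:policy}, each time restricted to the types not spanned by those already matched to this customer. It stops when no match is made.

\begin{theorem}[Matroid demand]\label{thm:matroid}
With weights $w_i=1$ and threshold $\lceil5/\epsilon\rceil$, this policy runs in polynomial time and has gain at least $(1-1/e-\epsilon)\OPT$.
\end{theorem}

The proof is in Appendix~\ref{ap:extensions}. The guarantee of \citet{PW} for this problem is slightly above $(1-1/e)/2$, and no comparison with the omniscient benchmark can give more than $1/2$.

The factor $1-1/e$ is the best possible relative to this relaxation. Take $n$ supplier types with $\lambda_i=1/n$ and $\mu_i=1$, unit rewards, and one customer type of rate $\gamma$ with a rank-one matroid. The relaxation has value at least $\gamma/(1+\gamma)$, while no policy earns more than $\gamma(1-1/e)$. Now let $\gamma\to0$.

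\section{Conclusion}

Correlation among queues has been the main obstacle to stronger guarantees in stationary matching. We showed that, conditional on suitably chosen signals, this correlation vanishes. Prices derived from the steady-state linear program of a single queue then earn a fraction $15/22-\epsilon$ of the online optimum. We have not determined the best ratio attainable in polynomial time. Our weights were chosen to keep the proof elementary, and we do not claim that $15/22$ is tight even for belief-based policies.

\begin{thebibliography}{99}\small
\bibitem[AmaniHamedani et~al.(2024)]{AAPS} AmaniHamedani A, Aouad A, Pollner T, Saberi A (2024) Improved approximations for stationary bipartite matching: Beyond probabilistic independence. arXiv:2411.08218.
\bibitem[AmaniHamedani et~al.(2025)]{AAS} AmaniHamedani A, Aouad A, Saberi A (2025) Adaptive approximation schemes for matching queues. \emph{STOC}.
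\bibitem[Anunrojwong et~al.(2020)]{AIM} Anunrojwong J, Iyer K, Manshadi V (2020) Information design for congested social services: Optimal need-based persuasion. arXiv:2005.07253.
\bibitem[Aouad and Sar{\i}ta\c{c}(2022)]{AS} Aouad A, Sar{\i}ta\c{c} \"O (2022) Dynamic stochastic matching under limited time. \emph{Operations Research} 70(4).
\bibitem[Arnosti et~al.(2026)]{ANNS} Arnosti N, Niazadeh R, Nuti P, Simon F (2026) Dynamic matching with abandonment: Optimal guarantees via static priority policies. arXiv:2610.12991.
\bibitem[Arnosti and Simon(2025)]{ASi} Arnosti N, Simon F (2025) Greedy dynamic matching. arXiv:2507.04551.
\bibitem[Calinescu et~al.(2007)]{CCPV} Calinescu G, Chekuri C, P\'al M, Vondr\'ak J (2007) Maximizing a submodular set function subject to a matroid constraint. \emph{IPCO}.
\bibitem[D\"utting et~al.(2026)]{DFM} D\"utting P, Feldman M, Molina M (2026) Optimal online stochastic matching. arXiv:2610.19866.
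\bibitem[Huang and Shu(2021)]{HS} Huang Z, Shu X (2021) Online stochastic matching, Poisson arrivals, and the natural linear program. \emph{STOC}.
\bibitem[Kessel et~al.(2022)]{KSSW} Kessel K, Saberi A, Shameli A, Wajc D (2022) The stationary prophet inequality problem. \emph{EC}.
\bibitem[Last and Penrose(2017)]{LaP} Last G, Penrose M (2017) \emph{Lectures on the Poisson Process}. Cambridge University Press.
\bibitem[Lingenbrink and Iyer(2019)]{LI} Lingenbrink D, Iyer K (2019) Optimal signaling mechanisms in unobservable queues. \emph{Operations Research} 67(5).
\bibitem[Mehta et~al.(2007)]{MSVV} Mehta A, Saberi A, Vazirani U, Vazirani V (2007) AdWords and generalized online matching. \emph{Journal of the ACM} 54(5).
\bibitem[Patel and Wajc(2024)]{PW} Patel N, Wajc D (2024) Combinatorial stationary prophet inequalities. \emph{SODA}. arXiv:2312.08245.
\bibitem[Stanford et~al.(2014)]{STZ} Stanford DA, Taylor P, Ziedins I (2014) Waiting time distributions in the accumulating priority queue. \emph{Queueing Systems} 77.
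\bibitem[Yan and Varma(2026)]{YV} Yan C, Varma SM (2026) Impatience makes matching NP-hard. arXiv:2611.20234.
\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:structure}}\label{ap:structure}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Condition throughout on the customer process, which is independent of the suppliers. We show by induction that, given the signals so far, the queue lengths are independent Poisson variables with means $\rho_iu_i$. This holds at time zero.

Consider an interval of length $\Delta$ with no customers. Each waiting type-$i$ supplier survives it independently with probability $e^{-\mu_i\Delta}$, whatever the past. The surviving newcomers form an independent Poisson variable with mean $\rho_i(1-e^{-\mu_i\Delta})$. So the queues remain independent and Poisson, with means $\rho_i(1-(1-u_i)e^{-\mu_i\Delta})$. This agrees with the evolution of $u$.

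Now let a type-$j$ customer arrive. By the induction hypothesis, the pairs $e=(i,\ell)$ of types and labels form a Poisson process $\eta$ on $\bigcup_i\{i\}\times[0,u_i]$, with intensity $\nu(de)=\rho_i\,d\ell$. Write $s(e)=r_{ij}-P_i(\ell)$ and
\[
M(t)=\nu\{s>t\}=\sum_i\rho_iv_{ij}(u,t).
\]
The level sets of $s$ are $\nu$-null, so ties have probability zero.

We use the Mecke equation \citep[Theorem~4.1]{LaP}, which states that $\E\sum_{e\in\eta}f(e,\eta\setminus\{e\})=\int\E f(e,\eta)\,\nu(de)$ for measurable $f\ge0$. Let $e^*$ be the matched point. Since the restrictions of $\eta$ to disjoint sets are independent, the equation gives
\begin{equation}\label{eq:mecke}
\E\big[f(e^*,\eta\setminus\{e^*\});\,\theta>0\big]=\int_{\{s>0\}}\exp\big(-M(s(e))\big)\ \E f\big(e,\eta|_{\{s\le s(e)\}}\big)\,\nu(de).
\end{equation}
Hence, given $e^*$, the remaining points form a Poisson process with intensity $\nu$ on $\{s\le\theta\}$. The same is true given $\theta=0$, because that event says only that $\{s>0\}$ contains no points. The type-$i$ part of $\{s\le\theta\}$ is an initial interval of length $u_i^+$. This completes the induction and proves the first statement.

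The reward equals $\theta$ plus the price of $e^*$, where the price is taken to be zero if there is no match. For $t>0$ we have $\Prob(\theta<t)=\exp(-M(t))$. By \eqref{eq:mecke}, the expected price is therefore
\[
\int_{\{s>0\}}\Prob\big(\theta<s(e)\big)P_i(\ell)\,\nu(de)=\E\int_{\{s>\theta\}}P_i(\ell)\,\nu(de)=\E\big[V(u)-V(u^+)\big].
\]
Finally, $\E\theta=\int_0^\infty(1-\exp(-M(t)))\,dt=B_j(u)$, which proves the second statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Iterating \eqref{eq:balance} gives $\pi_n\le a_n\pi_0$, so $\pi_0\ge1/Z$. The threshold distribution is feasible by construction and has $\pi_0=1/Z_K$, where $Z_K=\sum_{n\le K}a_n$.

The ratios $a_{n+1}/a_n$ are decreasing, and $a_0=1$. Hence $a_{K+1+m}\le a_{K+1}a_m$ for all $m$, so $Z-Z_K\le\min\{1,a_{K+1}\}Z$. Also, the sequence $(a_n)$ is unimodal, so $a_n\ge\min\{1,a_{K+1}\}$ for $n\le K$. Therefore,
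\[
\frac1{Z_K}-\frac1Z\le\frac{\min\{1,a_{K+1}\}}{Z_K}\le\frac1{K+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Write the left side of \eqref{eq:G} as $G=D+S$, where $S$ is the integral. With $z=1-u$, we have $D=w\sum_{n\ge1}\pi_nz^n$. Since $\psi'_{\alpha,w}(v)=\alpha^{-1}e^{-v/(\alpha w)}$, differentiating in $u$ gives
\[
\alpha S'+\frac Sw=1-(1-\alpha)\phi,
\qquad
\alpha D'+\frac Dw=-\alpha w\sum_{n\ge1}n\pi_nz^{n-1}+\sum_{n\ge1}\pi_nz^n.
\]
Adding the two identities and applying \eqref{eq:balance}, we obtain
\[
\alpha G'+\frac Gw=1-\pi_0+\sum_{n\ge0}\big(\pi_n-w(1+n\alpha)\pi_{n+1}\big)z^n\ \ge\ 1-\pi_0.
\]
Thus $e^{u/(\alpha w)}\big(G(u)-w(1-\pi_0)\big)$ is nondecreasing on $[0,1]$. It vanishes at $u=0$, so it is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Write $\psi_i=\psi_{\alpha_i,w_i}$. Since $P_i$ is decreasing, the set that defines $v_{ij}(u,t)$ is either empty or an interval with right endpoint $u_i$. Hence
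\[
\psi_i\big(v_{ij}(u,t)\big)=\int_0^{u_i}\psi_i'(u_i-\ell)\,\mathbf 1\{r_{ij}-P_i(\ell)>t\}\,d\ell.
\]
We apply \eqref{eq:share} for each $t\ge0$, integrate over $t$, and use $(r_{ij}-P_i(\ell))^+\ge r_{ij}-P_i(\ell)$. This gives
\begin{equation}\label{eq:surplus}
\gamma_jB_j(u)\ge\sum_ix_{ij}\int_0^{u_i}\psi_i'(u_i-\ell)\big(r_{ij}-P_i(\ell)\big)\,d\ell.
\end{equation}

Between customers, $V$ grows at rate $\sum_i\lambda_i(1-u_i)P_i(u_i)$. Type-$j$ customers arrive at rate $\gamma_j$ independently of the past. By Lemma~\ref{lem:poisson}, the expected reward in $[0,T]$ plus $\E V(u(T))$ thus equals $\E\int_0^T\Gamma(u(\tau))\,d\tau$, where
\[
\Gamma(u)=\sum_i\lambda_i(1-u_i)P_i(u_i)+\sum_j\gamma_jB_j(u).
\]
By \eqref{eq:flow} and \eqref{eq:price}, we have $\sum_jx_{ij}(r_{ij}-P_i(\ell))=R_i(1-(1-\alpha_i)\hat\phi_i(\ell))$. So \eqref{eq:surplus} yields
\[
\Gamma(u)\ge\sum_iR_i\Big[(1-u_i)\hat\phi_i(u_i)+\int_0^{u_i}\psi_i'(u_i-\ell)\big(1-(1-\alpha_i)\hat\phi_i(\ell)\big)\,d\ell\Big].
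\]

Since $|\phi_i'|\le w_iK$, we have $|\hat\phi_i-\phi_i|\le w_i/K$. Since $\int_0^\infty\psi_i'=w_i$, replacing $\hat\phi_i$ by $\phi_i$ changes the bracket by at most $w_i(1+w_i)/K$. By Lemmas~\ref{lem:threshold} and~\ref{lem:prices}, the bracket is at least
\[
c(\alpha_i,w_i)-\frac{w_i(2+w_i)}K\ge c(\alpha_i,w_i)-\frac5K.
\]
As $V$ is bounded, dividing by $T$ and letting $T\to\infty$ proves the bound on the gain.

For the running time, each price function is a table of $K^2+1$ values of a polynomial of degree $K-1$. Only the largest label of each type matters. For a queue of length $Q\ge1$, it can be drawn as $u_iU^{1/Q}$ with $U$ uniform on $[0,1]$. The update of $u_i$ inverts a piecewise linear function.
\end{proof}

\section{Structural Results}

The proofs for Section~\ref{sec:comparison} use three lemmas. The first estimates the value of the auxiliary queue.

\begin{lemma}[Value of the auxiliary queue]\label{lem:queue}
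For $\alpha\in(0,1]$ and $w>0$, there is an $h>0$ such that
\[
c(\alpha,w)=\Big(1+\frac{h}{w(1+h)}\Big)^{-1}
\qquad\text{and}\qquad
h\Big(h+1-\frac1w\Big)\le\alpha(1+\alpha).
\]
\end{lemma}

\begin{proof}
Let $s=1/w$, and let $N$ have distribution $\pi_n=a_n/Z$, so that $s\pi_n=(1+n\alpha)\pi_{n+1}$. All moments of $N$ are finite. Put $T_k=\Prob(N\ge k)$ and $h=\alpha\E[N-1\mid N\ge2]$. Summing the balance equations over $n\ge0$, and then over $n\ge1$, gives
\[
s=T_1+hT_2,\qquad sT_1=(1+h)T_2.
\]
Eliminating $T_2$ proves the formula for $c(\alpha,w)=T_1/s$.

Next, let $L$ have the law of $N-2$ given $N\ge2$, with probabilities $b_l$ and mean $m$. Then $h=\alpha(m+1)$, and
\begin{equation}\label{eq:L}
s\,b_{l-1}=(1+\alpha+l\alpha)\,b_l\qquad\text{for } l\ge1.
\end{equation}
Thus $(l+1)b_{l+1}=f(l)b_l$, where $f(l)=s(l+1)/(1+(l+2)\alpha)$ is increasing. It follows that $m=\E f(L)$. Since increasing functions of $L$ have nonnegative covariance,
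\[
\E[L(L-1)]=\E[Lf(L)]\ge m^2.
\]
Multiplying \eqref{eq:L} by $l$ and summing, we obtain
\[
s(m+1)=(1+\alpha)m+\alpha\E L^2\ge(1+\alpha)m+\alpha m(m+1).
\]
After multiplication by $\alpha$, this reads $sh\ge(h-\alpha)(1+\alpha+h)=h^2+h-\alpha(1+\alpha)$.
\end{proof}

For $b\ge0$, define
\[
g(b)=\sup_{t\ge0}\,(1-e^{-t}-bt).
\]
Then $g(0)=1$, $g(b)=1-b+b\ln b$ for $0<b\le1$, and $g(b)=0$ for $b\ge1$. Taking $t=v/(\alpha w)$ in the definition gives
\begin{equation}\label{eq:tangent}
\psi_{\alpha,w}(v)\le\frac{bv}{\alpha}+w\,g(b)\qquad\text{for all } v,b\ge0.
\end{equation}

\begin{lemma}[Weight budget]\label{lem:budget}
Fix $j$, and let $k_i=y_{ij}/\rho_i$. Then $\sum_iy_{ij}W(k_i)\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:online}, we have $k_i\in[0,1]$. For $b\in[0,1]$, apply \eqref{eq:sets} to $S=\{i:k_i>b\}$ to get
\[
\sum_i\rho_i(k_i-b)^+\le1-e^{-\rho(S)}-b\rho(S)\le g(b)=\int_0^1(k-b)^+\,\frac{dk}k.
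\]
The function $\omega(k)=kW(k)=\frac{15}7\big(k-\frac{15k}{22+13k}\big)$ is convex, with $\omega(0)=0$ and $\omega'(0)>0$. So
\[
\omega(k)=\omega'(0)\,k+\int_0^1\omega''(b)(k-b)^+\,db
\]
is a nonnegative combination of the functions $(k-b)^+$. Consequently,
\[
\sum_iy_{ij}W(k_i)=\sum_i\rho_i\omega(k_i)\le\int_0^1W(k)\,dk=\frac{15}7\Big(1-\frac{15}{13}\ln\frac{35}{22}\Big).
\]
The right side is less than one because $\ln(35/22)>0.464>104/225$.
\end{proof}

\begin{lemma}[Properties of the weight function]\label{lem:W}
Let $\alpha\in(0,1]$.
\begin{enumerate}
\item For all $v\in[0,1]$, we have $\psi_{\alpha,W(\alpha)}(v)\le0.92$.
\item For all $k\in(0,\alpha]$ and $q\in[0.08,1]$, we have $W(\alpha)\,g(q\alpha/k)\le W(k)\,g(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, it suffices to take $v=1$. The tangent to the concave function $W$ at $1/2$ gives $W(\alpha)\le0.76+0.52\alpha$. If $\alpha\le0.3$, then $\psi_{\alpha,W(\alpha)}(1)\le W(\alpha)\le0.916$. Otherwise, \eqref{eq:tangent} gives
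\[
\psi_{\alpha,W(\alpha)}(1)\le\frac b\alpha+(0.76+0.52\alpha)\,g(b).
\]
The right side is convex in $\alpha$, so on an interval we need only check the endpoints. On $[0.3,0.5]$, take $b=0.06$. Then $g(b)<0.772$, and both endpoint values are below $0.908$. On $[0.5,1]$, take $b=0.2$. Then $g(b)<0.479$, and both endpoint values are below $0.889$.

The second statement is trivial if $q\alpha/k\ge1$. Otherwise, it suffices to show that $a\mapsto W(a)g(qa/k)$ is decreasing on $[k,\alpha]$. With $t=13a$, we have
\[
\frac{aW'(a)}{W(a)}=\frac{15}{t+29+154/t}\le\frac{15}{29+2\sqrt{154}}<0.28.
\]
With $b=qa/k\in[0.08,1)$ and $s=\ln(1/b)$, we have
\[
-\frac{b\,g'(b)}{g(b)}=\frac{s}{e^s-1-s}\ge\frac{\ln12.5}{11.5-\ln12.5}>\frac{2.52}{8.98}>0.28,
\]
because $s/(e^s-1-s)$ is decreasing and $s\le\ln12.5$. Hence the logarithmic derivative of $W(a)g(qa/k)$ is negative.
\end{proof}

\section{Proofs from Section~\ref{sec:comparison}}\label{ap:comparison}

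\begin{proof}[Proof of Proposition~\ref{prop:equal}]
The function $1-e^{-t}$ is concave and vanishes at zero, and $\sum_iy_{ij}\le1$. Jensen's inequality and \eqref{eq:online} give
\[
\sum_iy_{ij}\big(1-e^{-v_i/\alpha_i}\big)\le1-\exp\Big(-\sum_i\frac{y_{ij}v_i}{\alpha_i}\Big)\le1-\exp\Big(-\sum_i\rho_iv_i\Big),
\]
which is \eqref{eq:share}.

For $w=1$, we have $a_n\ge1/n!$, so $Z\ge e$ and $c(\alpha,1)\ge1-1/e$. Further, Lemma~\ref{lem:queue} gives $h\le\bar h$, where $\bar h=\sqrt{\alpha(1+\alpha)}$. Since $1+\bar h\ge\sqrt{1+\alpha}$, we get $h/(1+h)\le\bar h/(1+\bar h)\le\sqrt\alpha$. Hence $c(\alpha,1)\ge1/(1+\sqrt\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unequal}]
\textit{Proof of Part 1:} Let $d=7/15$ and $h_0=(7+13\alpha)/15$. Then $w=W(\alpha)$ satisfies $h_0/(w(1+h_0))=d$. Therefore,
\[
h_0\Big(h_0+1-\frac1w\Big)=(1+h_0)(h_0-d)=\frac{\alpha(286+169\alpha)}{225}\ge\alpha(1+\alpha),
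\]
where the inequality is equivalent to $61\ge56\alpha$. The quadratic $t(t+1-1/w)$ vanishes at zero and is positive at $h_0>0$, so it is strictly increasing for $t\ge h_0$. The number $h$ of Lemma~\ref{lem:queue} thus satisfies $h\le h_0$. It follows that $h/(w(1+h))\le d$, and so $c(\alpha,w)\ge1/(1+d)=15/22$.

\textit{Proof of Part 2:} The weights are at most $60/49<5/4$. Fix $j$ and $v\in[0,1]^I$. Write $\psi_i=\psi_{\alpha_i,W(\alpha_i)}$, $M=\sum_i\rho_iv_i$ and $q=e^{-M}$. We must show that $\sum_iy_{ij}\psi_i(v_i)\le1-q$.

If $q<0.08$, this follows from the first part of Lemma~\ref{lem:W} and $\sum_iy_{ij}\le1$.

Suppose $q\ge0.08$. For each $i$ with $y_{ij}>0$, let $k_i=y_{ij}/\rho_i$, which lies in $(0,\alpha_i]$ by \eqref{eq:online}. Apply \eqref{eq:tangent} with $b=q\alpha_i/k_i$, and then the second part of Lemma~\ref{lem:W}:
\[
\psi_i(v_i)\le\frac{qv_i}{k_i}+W(\alpha_i)\,g\Big(\frac{q\alpha_i}{k_i}\Big)\le\frac{qv_i}{k_i}+W(k_i)\,g(q).
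\]
Multiplying by $y_{ij}$, summing over $i$ and using Lemma~\ref{lem:budget}, we conclude that
\[
\sum_iy_{ij}\psi_i(v_i)\le qM+g(q)=1-q.\qedhere
\]
\end{proof}

\section{Proofs from Section~\ref{sec:extensions}}\label{ap:extensions}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Each round is a single match, restricted to a set of types determined by the earlier signals. By \eqref{eq:mecke}, after each round the remaining labeled suppliers again form a Poisson process, with intensity $\rho_i$ on the updated intervals $[0,u_i]$. The proof of Lemma~\ref{lem:poisson} therefore applies round by round. The beliefs remain Poisson, and the expected reward plus the expected change in $V$ equals the expected total surplus of the matched suppliers. Call this quantity $B_j(u)$.

The rounds run the matroid greedy algorithm on the positive surpluses. Hence
\[
B_j(u)=\int_0^\infty\E\,\mathrm{rank}_j(A_t)\,dt,
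\]
where $A_t$ is the set of types that have a supplier with surplus above $t$. The set $A_t$ contains each type $i$ independently with probability $1-e^{-\rho_iv_i}$, where $v_i=v_{ij}(u,t)$. We claim that
\begin{equation}\label{eq:rank}
\E\,\mathrm{rank}_j(A_t)\ge\sum_iy_{ij}\big(1-e^{-v_i/\alpha_i}\big).
\end{equation}

To prove this, let $t_i=v_i/\alpha_i$ and $T=\max_it_i$. Give each type $i$ an independent Poisson clock of rate $y_{ij}$ that is active during $[T-t_i,T]$. Let $C(\tau)$ be the set of types whose clocks have rung by time $\tau$, and let $F(\tau)=\E\,\mathrm{rank}_j(C(\tau))$. By \eqref{eq:online}, we have $y_{ij}t_i\le\rho_iv_i$, so the left side of \eqref{eq:rank} is at least $F(T)$.

The rank increases by one whenever a clock outside the span of $C(\tau)$ rings. Since $(y_{ij})_i$ lies in the matroid polytope, the clocks inside the span have total rate at most $\mathrm{rank}_j(C(\tau))$. Thus, for almost all $\tau$,
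\[
F'(\tau)\ge\sum_iy_{ij}\mathbf 1\{\tau\ge T-t_i\}-F(\tau).
\]
Multiplying by $e^{\tau-T}$ and integrating gives $F(T)\ge\sum_iy_{ij}(1-e^{-t_i})$, which proves \eqref{eq:rank}.

Integrating \eqref{eq:rank} over $t$ yields \eqref{eq:surplus} with $w_i=1$. The rest of the proof of Theorem~\ref{thm:decomposition} applies unchanged, with at most $|I|+1$ rounds per customer. Since $c(\alpha_i,1)\ge1-1/e$, the gain is at least $(1-1/e-\epsilon)\sum_iR_i\ge(1-1/e-\epsilon)\OPT$.
\end{proof}

\end{document}
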